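\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HP}{H\!P}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\Per}{\mathsf{P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Pf}{\noindent{\it Proof.}\ }
\newcommand{\sq}{\hfill$\square$\medskip}

\begin{document}

\centerline{\Large\bf Poisson cohomology, symplectic quotient singularities,}
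\vskip 3pt
\centerline{\Large\bf and a homological criterion for smoothness}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that a conical symplectic variety is smooth if and only if its derived Poisson homology is finite dimensional. For every finite subgroup $\G\ne\{1\}$ of $Sp(V)$, we show that the Poisson cohomology of $\C[V]^\G$ is nonzero in infinitely many even degrees and in infinitely many odd degrees. The same holds for every isolated conical symplectic singularity. This answers a question of Etingof and Ginzburg for all groups, and shows that a conjecture of Fu fails for every symplectic resolution of such a singularity.

The proofs compare two Euler characteristics. One is taken weight by weight, and is given by a product formula in terms of the Hilbert series. The other involves the de Rham differential, and equals $1$. The product formula also gives exponential lower bounds.
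\end{abstract}

\centerline{\bf Table of Contents}
{\footnotesize
\begin{tabbing}
\hspace{25mm}\=\hspace{7mm}\=\kill
\>1.\>{\tt Introduction}\\
\>{\bf PART 1. Poisson homology}\\
\>2.\>{\tt The Poisson complex and its weights}\\
\>3.\>{\tt Two Euler characteristics}\\
\>4.\>{\tt The smoothness criterion}\\
\>{\bf PART 2. Poisson cohomology}\\
\>5.\>{\tt Supports and duality}\\
\>6.\>{\tt Proof of Theorems \ref{coh} and \ref{euler}}\\
\>7.\>{\tt Complex reflection groups}\\
\>{\bf APPENDICES.}\\
\>8.\>{\tt Appendix A: Two examples}\\
\>9.\>{\tt Appendix B: Open questions}
\end{tabbing}}

\section{Introduction}

The Poisson homology and cohomology of a smooth affine symplectic variety are topological: both reduce to de Rham cohomology [Br]. For a singular variety one replaces differential forms by exterior powers of the cotangent complex [Fr], [GK]. We write $\HP_\bullet$ and $\HP^\bullet$ for the resulting {\it derived} groups. The group $\HP^2$ classifies first order Poisson deformations, and these often change the topology of the variety. It is therefore natural to expect that $\HP^\bullet$ records the topology of a smoothing, or of a symplectic resolution.

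The purpose of this paper is to show that something quite different happens. The derived groups detect the singularity itself, and they do so by being infinite dimensional.
\medskip

\noindent{\bf The smoothness criterion.}\quad
A {\it conical symplectic variety} is an affine variety $X=\Spec A$ with symplectic singularities [Be], together with a grading $A=\bigoplus_{k\ge0}A_k$, $A_0=\C$, for which the symplectic form $\omega$ is homogeneous of degree $\ell>0$. The Poisson bracket then lowers degrees by $\ell$. We write $o\in X$ for the vertex and $\m\subset A$ for its ideal. By a theorem of Xu and Zhuang [XZ2], every symplectic singularity is formally isomorphic to such a vertex.

\begin{theorem}\label{main}
Let $X=\Spec A$ be a conical symplectic variety. If $X$ is singular, then the even part and the odd part of $\HP_\bullet(A)$ are both infinite dimensional. Hence
$$X\ \text{is smooth}\quad\Longleftrightarrow\quad \dim\HP_\bullet(A)<\infty .$$
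\end{theorem}

This is a Poisson counterpart of the theorem of Avramov and Vigu\'e-Poirrier [AV], which characterizes smooth commutative algebras by their Hochschild homology. It does not follow from that theorem. Hochschild homology is only the first page of a spectral sequence converging to $\HP_\bullet(A)$, and the problem is to control the cancellation.
\medskip

\noindent{\bf Quotient singularities.}\quad
Let $V$ be a symplectic vector space and $\G\subset Sp(V)$ a finite group. Let $\bn(i)$ be the number of conjugacy classes of elements $g\in\G$ with $\operatorname{rk}(1-g)=2i$. These are the even Betti numbers of a smooth Calogero--Moser deformation of $V/\G$, if one exists [EG1]. For any $\G$, they are the dimensions of the even Hochschild cohomology groups of the $\G$-invariants in the Weyl algebra [AFLS]. In both cases the odd groups vanish.

Etingof and Ginzburg asked [EG1, Question 17.3] for which $\G$ one has, in the same way,
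\begin{equation}\label{question}
\dim\HP^{2i}(\C[V]^\G)=\bn(i)\quad\text{for all } i,\qquad \HP^{\sf odd}(\C[V]^\G)=0 .
\end{equation}
Ginzburg and Kaledin [GK] proved this in degrees at most $2$, for every $\G$. Fu then conjectured [Fu, \S7.3, Conjecture 3] that $\HP^\bullet(X)\simeq H^\bullet(\widehat X,\C)$ for every symplectic resolution $\widehat X\to X$.

\begin{theorem}\label{coh}
Let $X=\Spec A$ be either

{\sf(i)} the quotient $V/\G$ by a finite subgroup $\G\neq\{1\}$ of $Sp(V)$, or

{\sf(ii)} a conical symplectic variety whose singular locus is $\{o\}$.

\noindent
Then $\HP^j(A)\ne0$ for infinitely many even $j$ and for infinitely many odd $j$.
\end{theorem}

\begin{corollary}
Each of the two equalities in (\ref{question}) fails for every $\G\ne\{1\}$. Fu's conjecture fails for every symplectic resolution of a variety as in Theorem \ref{coh}, for instance for ${\sf Hilb}^n(\C^2)$, $n\geq2$, and for $T^*\mathbb{P}^n$, $n\geq 1$.
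\end{corollary}

\noindent{\bf Remark.}
One may also read (\ref{question}) with the underived complex of skew polyderivations of $\C[V]^\G$. By Hartogs' theorem this is the complex of $\G$-invariant polyvector fields on $V$. Its cohomology is $\C$, in degree zero, so (\ref{question}) again holds only for $\G=\{1\}$.\quad$\lozenge$
\medskip

For complex reflection groups, nonzero classes can be produced explicitly. They are cup products of classes of first order deformations.

\begin{proposition}\label{cup}
Let $W\subset GL(\mathfrak h)$ be a finite complex reflection group. Then $\dim\HP^{2j}(\C[\mathfrak h\oplus\mathfrak h^*]^W)\ge\bn(1)$ for every $j\ge1$.
\end{proposition}

\noindent{\bf A product formula.}\quad
A finitely generated Poisson algebra $A=\bigoplus_{k\geq 0}A_k$, with bracket of degree $-\ell<0$, will be called {\it admissible} if it has positive Krull dimension, $A_0=\C$, and $A_k=0$ for $0<k<\ell$. An example is $\C[V]^\G$, with $\ell=2$, when $V\neq 0$ and $V^\G=0$. Factor the Hilbert series as $H_A(t)=\prod_{k\ge\ell}(1-t^k)^{-a_k}$ with $a_k\in\Z$, and put
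\begin{equation}\label{Phi}
\Phi_A(t)\;=\;\prod_{k\ge\ell}\Bigl(\frac{1-t^{k-\ell}}{1-t^k}\Bigr)^{a_k}\;\in\;\Z[[t]].
\end{equation}
Here $a_\ell=\dim A_\ell$ and $0^0=1$. Thus $\Phi_A=0$ exactly when $A_\ell\neq0$.

Poisson homology and cohomology are graded by {\it weight}. A $p$-form of degree $k$ has weight $k-p\ell$, and a $p$-vector of degree $k$ has weight $k+p\ell$.

\begin{theorem}\label{euler}
Let $A$ be admissible.

{\sf(i)} Each weight space $\HP_\bullet(A)_w$ is finite dimensional, and
$$\sum\nolimits_{j,w}(-1)^j\dim\HP_j(A)_w\cdot t^w=\Phi_A(t).$$

{\sf(ii)} If, in addition, $\Spec A$ is as in Theorem \ref{coh} and has dimension $2n$ (with the standard grading in the case of $V/\G$), then each $\HP^\bullet(A)_w$ is finite dimensional, and
$$\sum\nolimits_{j,w}(-1)^j\dim\HP^j(A)_w\cdot t^{-w-n\ell}=\Phi_A(t).$$

{\sf(iii)} Suppose that $A_\ell=0$ and that $H_A$ has a zero in the open unit disc. Then the radius of convergence of $\Phi_A$ equals the least modulus $\rho$ of such a zero. In particular
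$$\limsup_{w\to\infty}\,\bigl(\dim\HP_\bullet(A)_w\bigr)^{1/w}\;\ge\;1/\rho\;>\;1,$$
and in the situation of {\sf(ii)} the same bound holds for $\HP^\bullet(A)_{-w}$.
\end{theorem}

\noindent{\bf Relation to earlier work.}\quad
For complete intersections the derived Poisson complex has a small explicit model, see [EG2], [HHS]. The hypersurface computations of [EG2] apply to Kleinian singularities, so the case $\dim X=2$ of our results should be regarded as known. Quotient singularities of higher dimension are rarely complete intersections, and we use no explicit model.

Several ideas are borrowed from Hochschild and cyclic homology. Graded Euler characteristics were used to prove non-vanishing by Bergh and Madsen [BM], following Igusa [Ig]. The link between zeros of a Hilbert series and exponential growth goes back to F\'elix and Thomas [FT]. The Euler homotopy of \S3 is the one behind Goodwillie's theorem on graded algebras [Go]. The duality of \S5 is a singular version of the duality for unimodular Poisson manifolds [Xu]. The Poisson--de Rham homology of Etingof and Schedler [ES] is a different theory, and our results do not apply to it.

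The scope of this paper is much narrower than that of [EG1]. We settle one of the questions raised there, in the negative, and we do not propose a corrected Poisson form of the McKay correspondence. Also, the homological criterion is proved for all conical symplectic varieties, but its cohomological analogue only in the two cases of Theorem \ref{coh}.
\medskip

\noindent{\bf Guide for the reader.}\quad
Parts (i) and (iii) of Theorem \ref{euler} are proved in \S3, and Theorem \ref{main} in \S4. Theorem \ref{coh} and part (ii) of Theorem \ref{euler} are proved in \S6, using the duality of \S5. Proposition \ref{cup} is proved in \S7. The results of [XZ1], [XZ2] enter only through Lemma \ref{regrade}, which is not needed for quotient singularities.
\bigskip

\centerline{\bf PART 1. POISSON HOMOLOGY}

\section{The Poisson complex and its weights}

By a dg Poisson algebra we mean a graded-commutative algebra $R=\bigoplus_{i\ge0}R_i$ with a Poisson bracket preserving the homological degree $i$, and a differential $\delta:R_i\to R_{i-1}$ which is a derivation of both operations. All our algebras carry a second, {\it internal}, $\Z$-grading `$\deg$'. It is preserved by $\delta$ and lowered by $\ell$ under the bracket.

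A {\it resolution} of a Poisson algebra $A$ is a surjective quasi-isomorphism $R\to A$ of dg Poisson algebras, where $R$ is free as a graded-commutative algebra, or is the localization of such an algebra at an element of $R_0$. The free Poisson algebra on a graded vector space is the symmetric algebra of the free Lie algebra on that space. One therefore obtains a resolution by mapping a free Poisson algebra onto $A$ and adjoining free Poisson generators to kill homology, one homological degree at a time. We call this a {\it free} resolution. It maps to any other resolution. Adjoining generators for all possible homogeneous choices makes the construction functorial, also when $A$ is itself a dg Poisson algebra.

The algebra $\Om^\bullet_R$ of differential forms carries the operator $\delta$, the de Rham differential $d$, and the Koszul--Brylinski differential
\begin{align}\label{KB}
\partial(a_0\,da_1\cdots da_p)=&\sum\nolimits_r(-1)^{r+1}\{a_0,a_r\}\,da_1\cdots\widehat{da_r}\cdots da_p\\
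&+\sum\nolimits_{r<s}(-1)^{r+s}a_0\,d\{a_r,a_s\}\,da_1\cdots\widehat{da_r}\cdots\widehat{da_s}\cdots da_p,\nonumber
\end{align}
with the usual extra signs for odd elements. These three operators square to zero and anticommute in pairs [Br]. Put $b=\delta+\partial$, and give a $p$-form of homological degree $i$ the total degree $p+i$. One defines
$$\HP_\bullet(A)=H_\bullet(\Om^\bullet_R,\,b),\qquad \HP^\bullet(A)=H^\bullet\bigl(\Hom_R(\Om^\bullet_R,A)\bigr).$$
The differential on the right is the sum of the transpose of $\delta$ and the Lichnerowicz differential. The complex on the right is a commutative dg algebra. These are the derived groups considered in [Fr], [GK], [EG2].

Filter both complexes by the form degree $p$. The graded pieces are $\Lambda^p\LL_A[p]$ and $R\Hom_A(\Lambda^p\LL_A[p],A)$, where $\LL_A$ is the cotangent complex. Only finitely many $p$ contribute in each total degree. This gives a principle that we use repeatedly:
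\begin{equation}\label{compare}
\parbox{120mm}{\it A filtered map of Poisson complexes that is a quasi-isomorphism on each graded piece is a quasi-isomorphism.}
\end{equation}
In particular, the groups do not depend on $R$.
\medskip

\noindent{\bf Mixed complexes.}\quad
The operator $b$ preserves the weight $\deg-\,p\ell$, and $d$ lowers it by $\ell$. Accordingly, a {\it mixed complex} will mean a graded vector space $M=\bigoplus_{w\in\Z}M_w$ with two anticommuting differentials: $b$, of degree $-1$ and weight $0$, and $d$, of degree $1$ and weight $-\ell$. The notation $H_\bullet(M)$, and the word `quasi-isomorphism', refer to $b$. We write $\CC(A)$ for the mixed complex $\Om^\bullet_R$. It is well defined up to quasi-isomorphism.

Suppose that $H_\bullet(M_w)=0$ for all $w<w_0$. The subspaces $M_{\le w}=\bigoplus_{w'\le w}M_{w'}$ are stable under $b$ and $d$. Define a $\Z/2$-graded vector space
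$$\Per(M)=H\bigl(M/M_{<w_0},\;b+d\bigr)=\varinjlim_w\, H\bigl(M_{\le w}/M_{<w_0},\;b+d\bigr).$$
Each complex in the limit has a finite filtration with quotients $(M_{w'},b)$. Hence $\Per(M)$ does not depend on $w_0$, and $\Per$ takes quasi-isomorphisms to isomorphisms. A mapping cone gives a six-term exact sequence.

\begin{definition}
A mixed complex $M$ is {\sl tame} if $H_\bullet(M_w)$ is finite dimensional for all $w$ and vanishes for $w\ll0$, and if $\Per(M)$ is finite dimensional. We then put
$$\chi_M(t)=\sum\nolimits_{j,w}(-1)^j\dim H_j(M_w)\cdot t^w,\qquad e(M)=\dim\Per(M)_{\sf ev}-\dim\Per(M)_{\sf odd}.$$
We call a tame complex {\sl negligible} if $\chi_M=0$ and $e(M)=0$.
\end{definition}

If two terms of a distinguished triangle are tame then so is the third, and both invariants are additive. A direct summand of a tame complex is tame.

\begin{lemma}\label{mixed}
Let $M$ be tame.

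{\sf(i)} If $\dim H_\bullet(M)<\infty$, then $\chi_M$ is a Laurent polynomial and $\chi_M(1)=e(M)$.

{\sf(ii)} If $\dim H_\bullet(M)=\infty$, then $H_{\sf ev}(M)$ and $H_{\sf odd}(M)$ are both infinite dimensional.

{\sf(iii)} Let a finite group $N$ act on $M$ and on a mixed complex $F$. Suppose that $H_\bullet(F)$ is finite dimensional and lies in a single weight, and that $\sum_j(-1)^j[H_j(F)]=0$ in the representation ring of $N$. Then $(F\otimes M)^N$ is negligible.
\end{lemma}

\Pf
Put $K^w=H(M_{\le w}/M_{<w_0},\,b+d)$. The Euler characteristic of $K^w$ is the sum of the coefficients of $\chi_M$ up to $t^w$. In case (i) we have $K^w=\Per(M)$ for large $w$, and the claim follows.

For (ii), suppose that $H_{\sf odd}(M)$ is finite dimensional. For large $w$ we then have $H_{\sf odd}(M_w)=0$, so $K^{w-1}_{\sf ev}\to K^w_{\sf ev}$ is injective. Thus $\dim K^w_{\sf ev}\le\dim\Per(M)$ for large $w$. But the Euler characteristic of $K^w$ tends to $+\infty$, a contradiction. The other parity is treated in the same way.

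For (iii), let $w$ be the weight of $H_\bullet(F)$. There are equivariant quasi-isomorphisms $F\leftarrow F_{\le w}\rightarrow F_w$, where $d$ acts by zero on $F_w$. Since $N$ is finite, $F_w$ is equivariantly quasi-isomorphic to its homology. So we may replace $(F\otimes M)^N$ by $\bigoplus_j(H_j(F)\otimes M)^N[j]$. For a finite dimensional representation $E$ of $N$, the complex $(E\otimes M)^N$ is tame, and its two invariants are additive in $E$. The claim follows.
\sq

\section{Two Euler characteristics}

Throughout this section $A$ is an admissible Poisson algebra.

\begin{proposition}\label{two}
The complex $\CC(A)$ is tame, with $\chi_{\CC(A)}=\Phi_A$ and $e(\CC(A))=1$.
\end{proposition}

\Pf
Elements of degree at least $\ell$ are closed under products and brackets. Hence $A$ has a free resolution $R$ whose Poisson generators all have internal degree at least $\ell$. The same is then true of its generators as a commutative algebra. It follows that all degrees and all weights in $\Om^\bullet_R$ are nonnegative, and that the part of internal degree zero is $\C$.

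In particular $\Per(\CC(A))=H(\Om_R^\bullet,\,b+d)$. Filter this complex by the subspaces $\deg\le k$. As $\partial$ lowers the internal degree, the differential on the $k$-th quotient is $\delta+d$. Let $\iota$ be contraction with the Euler derivation $r\mapsto\deg(r)\cdot r$ of $R$. Then
$$(\delta+d)\,\iota+\iota\,(\delta+d)=\deg,$$
so the quotients with $k>0$ are acyclic. Thus $\Per(\CC(A))=\C$, in even degree.

Next we forget the bracket. Let $R'={\rm Sym}\bigl(\bigoplus_{i\ge0}U_i\bigr)\to A$ be the minimal model of the graded commutative algebra $A$, see [Av, \S7.2]. Here $U_i$ lies in homological degree $i$ and is finite dimensional, and $U_0=\m/\m^2$. For $i\ge1$ the differential embeds $U_i$ in the space of decomposable elements. By induction, $U_i$ lies in internal degrees at least $(i+1)\ell$. Indeed, a product of $s\geq2$ generators of total homological degree $i-1$ has internal degree at least $(i-1+s)\ell$.

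The algebra $\Om^\bullet_{R'}$ is free on the spaces $U_i$, of weights at least $(i+1)\ell$, and $dU_i$, of weights at least $i\ell$. Its generators of weight zero lie in $dU_0$. They are odd and finite in number. So every weight space of $\Om^\bullet_{R'}$ is finite dimensional. We have $a_k=\sum_i(-1)^i\dim(U_i)_k$, and $d$ changes the parity of a generator and lowers its weight by $\ell$. Hence the generating function of the Euler characteristics of these weight spaces is the product (\ref{Phi}).

Finally, $H(\Om^\bullet_R,\delta)\simeq H(\Om^\bullet_{R'},\delta)$ compatibly with all gradings, since both sides compute the homology of $\bigoplus_p\Lambda^p\LL_A[p]$. This space is the first page of the spectral sequence of the filtration by $p$, which converges to $\HP_\bullet(A)$ and preserves weights. Therefore each $\HP_\bullet(A)_w$ is finite dimensional and has the stated Euler characteristic.
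\sq

This proves Theorem \ref{euler}(i). The next lemma contains Theorem \ref{euler}(iii).

\begin{lemma}\label{series}
Suppose that $A_\ell=0$.

{\sf(i)} If $H_A$ has zeros in the open unit disc, and $\rho$ is their least modulus, then $\Phi_A$ has radius of convergence $\rho$.

{\sf(ii)} Otherwise $\Phi_A$ is a nonzero rational function of degree $-\ell\cdot\dim\Spec A$.

\noindent In either case $\Phi_A$ is not a polynomial.
\end{lemma}

\Pf
Write $H=H_A$, $\Phi=\Phi_A$ and $f(t)=\sum_k a_kt^k=O(t^{\ell+1})$. With $\mu$ the M\"obius function, we have
$$f(t)=\sum_{m\ge1}\frac{\mu(m)}{m}\log H(t^m),\qquad \log\Phi(t)=\sum_{m\ge1}\frac{1-t^{-\ell m}}{m}\,f(t^m).$$
The rational function $H$ has no poles in the open unit disc.

(i) Both series converge for $|t|<\rho$. In each of them, the terms with $m\ge2$ add up to a function holomorphic for $|t|<\sqrt\rho$. Hence
$$\log\Phi=(1-t^{-\ell})\log H+g,$$
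with $g$ holomorphic for $|t|<\sqrt\rho$. In particular $\Phi$ is holomorphic for $|t|<\rho$. Differentiating, we get
$$\ell\,t^{-\ell-1}\log H=\frac{\Phi'}{\Phi}-(1-t^{-\ell})\frac{H'}{H}-g'.$$
If $\Phi$ were holomorphic in a larger disc, then $\log H$ would continue meromorphically to a neighborhood of a zero of $H$. This is impossible, because $H'/H$ has a nonzero residue there.

(ii) Write $H=Q(t)/\prod_i(1-t^{k_i})$, where $Q\in\Z[t]$ and $Q(0)=1$. The inverses of the roots of $Q$ are nonzero algebraic integers, all of whose conjugates have modulus at most $1$. By Kronecker's theorem they are roots of unity. Hence $H$ is a finite product of factors $(1-t^k)^{\pm1}$, and only finitely many $a_k$ are nonzero. Their sum is the order of the pole of $H$ at $t=1$, which is $\dim\Spec A$. By (\ref{Phi}), the degree of $\Phi$ is $-\ell\sum_k a_k$.
\sq

\begin{corollary}\label{key}
Let $M$ be a tame complex with $\chi_M=\Phi_A$ and $e(M)=1$. Then $H_{\sf ev}(M)$ and $H_{\sf odd}(M)$ are both infinite dimensional.
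\end{corollary}

\Pf
If $H_\bullet(M)$ were finite dimensional, then by Lemma \ref{mixed}(i) the series $\Phi_A$ would be a polynomial with $\Phi_A(1)=1$. For $A_\ell\ne0$ this is false because $\Phi_A=0$. For $A_\ell=0$ it is false by Lemma \ref{series}. Now apply Lemma \ref{mixed}(ii).
\sq

\section{The smoothness criterion}

The given grading of a conical symplectic variety need not be admissible. To change it we use two results on the normalized volume of valuations.
\smallskip

\noindent$\bullet$\ [XZ1]: At a klt singularity, the valuation minimizing the normalized volume is unique up to scaling. Normalized by its log discrepancy, it is therefore invariant under every automorphism fixing the point.
\smallskip

\noindent$\bullet$\ [XZ2, Theorems 1.2 and 6.2]: A conical symplectic variety is a K-semistable Fano cone for a dilating torus action. That is, there is a torus $T$ acting on $X$, fixing $o$ and rescaling $\omega$ by a character $\lambda$, and a real coweight $\xi$ of $T$, positive on the weights of $\m$, such that the valuation ${\rm wt}_\xi$ minimizes the normalized volume at $o$.
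\smallskip

\noindent
Here ${\rm wt}_\xi(a)$ is the least value of $\langle\xi,\alpha\rangle$ over the weights $\alpha$ of the nonzero components of $a$. We have $\langle\xi,\lambda\rangle>0$, since $\frac12\dim X\cdot\langle\xi,\lambda\rangle$ is the log discrepancy of ${\rm wt}_\xi$.

\begin{lemma}\label{regrade}
A singular conical symplectic variety is isomorphic, as a Poisson variety, to $\C^{2m}\times\Spec A'$, where $A'$ has an admissible grading. If the singularity is isolated, then $m=0$.
\end{lemma}

\Pf
Suppose that $\m$ is not a Poisson ideal. Then there are homogeneous $x,y\in\m$ with $\{x,y\}=1$, and both have degree less than $\ell$. The derivations $\{x,-\}$ and $\{y,-\}$ commute. They lower degrees, so they are locally nilpotent. Taylor's formula gives an isomorphism of Poisson algebras $A\simeq\C[x,y]\otimes A'$, where $A'$ is their common kernel. The variety $\Spec A'$ is again singular and conical symplectic. Repeating this step, we may assume that $\m$ is a Poisson ideal.

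Take $T$, $\lambda$ and $\xi$ as above. Let $x_1,\dots,x_r\in\m$ be nonzero generators of $A$ that are $T$-eigenvectors, of weights $\alpha_1,\dots,\alpha_r$. We claim that
\begin{equation}\label{ineq}
\langle\xi,\alpha_i-\lambda\rangle\ge0\qquad\text{for all } i.
\end{equation}
If this fails for some $i$, then $D=\{x_i,-\}$ lowers the $\xi$-degree by a fixed positive amount, so it is locally nilpotent. It preserves $\m$, so $\exp D$ is an automorphism of $X$ fixing $o$. Since $x_i$ is not constant, there is a $T$-eigenvector $a$ with $Da\neq0$. Then ${\rm wt}_\xi(\exp(D)a)<{\rm wt}_\xi(a)$, which contradicts the invariance of ${\rm wt}_\xi$.

The inequalities (\ref{ineq}), together with $\langle\xi,\lambda\rangle=1$, thus define a nonempty rational polyhedron. A suitable multiple of a rational point of it is an integral coweight. For the corresponding grading, $\omega$ has some degree $\ell'>0$ and every $x_i$ has degree at least $\ell'$. This grading is admissible.
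\sq

\noindent{\bf Proof of Theorem \ref{main}:}\quad
If $X$ is smooth then it is contractible, and $\dim\HP_\bullet(A)=1$ by [Br]. If $X$ is singular, apply Lemma \ref{regrade}. A tensor product of resolutions is a resolution, so
$$\HP_\bullet(A)\simeq\HP_\bullet(\C[\C^{2m}])\otimes\HP_\bullet(A')\simeq\HP_{\bullet-2m}(A').$$
The theorem follows from Proposition \ref{two} and Corollary \ref{key}.
\sq

\bigskip
\centerline{\bf PART 2. POISSON COHOMOLOGY}

\section{Supports and duality}

The weights of Poisson cochains are unbounded in both directions, so the count of \S3 does not apply to them. We will instead identify cohomology with the dual of homology supported at the vertex.

Let $Y$ be a Poisson variety with a $\C^*$-action for which the bracket has degree $-\ell$, and which is covered by stable affine open subsets. Using functorial resolutions, let $\CC(Y)$ be the total \v Cech complex of the complexes $\CC(\C[U])$ for a finite cover of this kind. For a stable closed subset $Z\subset Y$ put
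$$\CC_Z(Y)={\rm Cone}\bigl(\CC(Y)\to\CC(Y\smallsetminus Z)\bigr)[-1].$$
For a locally closed $Z$, first replace $Y$ by a stable open subset in which $Z$ is closed. The result is a mixed complex, filtered with quotients $R\Gamma_Z(Y,\Lambda^p\LL_Y)[p]$. Again only finitely many $p$ contribute in each degree. By (\ref{compare}), it does not depend on the choices, and it inherits the following standard properties of $R\Gamma_Z(Y,\Lambda^p\LL_Y)$.
\smallskip

\noindent{\sf(a)} For $Z'$ closed in $Z$ there is a triangle $\CC_{Z'}(Y)\to\CC_Z(Y)\to\CC_{Z\smallsetminus Z'}(Y)$.

\noindent{\sf(b)} If $f:Y'\to Y$ is an equivariant \'etale Poisson map and $f^{-1}(Z)\to Z$ is an isomorphism, then $\CC_Z(Y)\simeq\CC_{f^{-1}(Z)}(Y')$.

\noindent{\sf(c)} If a finite group $N$ acts freely, preserving all the data, then $\CC_{Z/N}(Y/N)\simeq\CC_Z(Y)^N$.

\noindent{\sf(d)} $\CC_{Z\times Z'}(Y\times Y')\simeq\CC_Z(Y)\otimes\CC_{Z'}(Y')$, naturally in both pairs.

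\noindent{\sf(e)} If $Y$ is smooth and symplectic of dimension $2m$, then $H_j(\CC(Y))\simeq H^{2m-j}(Y,\C)$, and all of this homology has weight $-m\ell$.
\smallskip

For (e), one may use the forms on $Y$ itself. The symplectic star operator takes the de Rham complex to the complex $(\Om^\bullet_Y,\partial)$, see [Br]. It takes a form of internal degree $k$ to a form of weight $k-m\ell$, and de Rham cohomology lies in internal degree zero.

\begin{proposition}\label{duality}
Let $X=\Spec A$ be a conical symplectic variety of dimension $2n$. Then $\HP^j(A)$ is the direct sum of its weight spaces, its weights are bounded below for each $j$, and
$$\HP^j(A)_w\;\simeq\;\Bigl(H_{j-2n}\bigl(\CC_o(X)\bigr)_{-w-n\ell}\Bigr)^*.$$
\end{proposition}

\Pf
The modules $\Ext^i_A(\Lambda^p\LL_A,A)$ are finitely generated and graded. By (\ref{compare}) we may therefore use only finite sums of homogeneous cochains. The first two claims follow.

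The variety $X$ is normal and Cohen--Macaulay, and $\omega^n$ generates its canonical module [Be]. Choose a homogeneous system of parameters $x_1,\dots,x_{2n}$, and put $B=\C[x_1,\dots,x_{2n}]$ and $x=x_1\cdots x_{2n}$. The trace of differential forms along $X\to\Spec B$ commutes with $d$. It takes forms regular on the smooth locus to regular forms. For $a\in A[x^{-1}]$ let $\Res(a)$ be the coefficient of $x^{-1}dx_1\cdots dx_{2n}$ in the trace of $a\,\omega^n$.

This functional factors through the local cohomology $H^{2n}_\m(A)$, and it is supported in internal degree $-n\ell$. Duality for the finite flat map $X\to\Spec B$ shows that the pairing $(a,h)\mapsto\Res(ah)$ identifies $A$ with the graded dual of $H^{2n}_\m(A)$. Moreover,
\begin{equation}\label{res}
\Res\{a,a'\}=0\qquad\text{for all } a,a'\in A[x^{-1}],
\end{equation}
because $\{a,a'\}\,\omega^n$ is a constant multiple of $d(a\,da'\wedge\omega^{n-1})$.

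Take a free resolution $R$, and lift the $x_i$ to homogeneous elements of $R_0$. Then $\CC_o(X)$ is represented by
$$M=\Om^\bullet_R\otimes_R\bigotimes\nolimits_i\bigl(R\to R[x_i^{-1}]\bigr).$$
For a cochain $\alpha\in\Hom_R(\Om^\bullet_R,A)$ and an element $\eta$ of the last \v Cech term $\Om^\bullet_R[x^{-1}]$, put $\langle\alpha,\eta\rangle=\Res\alpha(\eta)$. Extend this pairing by zero to the other \v Cech terms. It kills the image of the \v Cech differential and is compatible with $\delta$.

Let $d_\pi$ be the Lichnerowicz differential, and let $\eta=a_0\,da_1\cdots da_p$. By (\ref{KB}), the terms containing $d\{a_r,a_s\}$ are the same in $(d_\pi\alpha)(\eta)$ and in $\pm\alpha(\partial\eta)$. The remaining terms differ by
$$\sum\nolimits_r\pm\bigl\{a_r,\;a_0\cdot\alpha(da_1\cdots\widehat{da_r}\cdots da_p)\bigr\},$$
which has zero residue by (\ref{res}). So the pairing defines a filtered map of complexes from the cochains to the graded dual of $M$, shifted by $2n$.

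Since $A$ is Cohen--Macaulay, the $p$-th graded piece of $M$ is quasi-isomorphic to $\Om^p_R\otimes_RH^{2n}_\m(A)$, placed in the last \v Cech degree. Its graded dual is $\Hom_R(\Om^p_R,A)$, through the pairing above. Now (\ref{compare}) completes the proof.
\sq

\section{Proof of Theorems \ref{coh} and \ref{euler}}

\begin{proposition}\label{vertex}
Let $X=\Spec A$ be either $V/\G$, with $V\ne0$ and $V^\G=0$, or an isolated conical symplectic singularity with an admissible grading. Then $\CC_o(X)$ is tame, with $\chi_{\CC_o(X)}=\Phi_A$ and $e(\CC_o(X))=1$.
\end{proposition}

\Pf
Consider the triangle $\CC_o(X)\to\CC(A)\to\CC(X\smallsetminus\{o\})$. By Proposition \ref{two}, it suffices to show that the last term is negligible.

In the isolated case $X\smallsetminus\{o\}$ is smooth. Its topological Euler characteristic vanishes, because $\C^*$ acts on it without fixed points. The claim follows from (e) and Lemma \ref{mixed}(iii), with $M=\C$ and $N=\{1\}$.

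For $X=V/\G$ we use induction on $\dim V$. Let $P\subset\G$ be the stabilizer of a nonzero vector. Let $V=V^P\oplus V_P$ be the $\omega$-orthogonal decomposition, and let $V^P_{\sf reg}\subset V^P$ be the open set of vectors with stabilizer exactly $P$. The group $N=N_\G(P)/P$ acts freely on $V^P_{\sf reg}$. The variety $X\smallsetminus\{o\}$ is stratified by the finitely many subsets $S_P=V^P_{\sf reg}/N$. By (a), it is enough to show that each $\CC_{S_P}(X)$ is negligible.

The natural map
$$\bigl(V^P_{\sf reg}\times V_P/P\bigr)\big/N\;\longrightarrow\;V/\G$$
is Poisson and $\C^*$-equivariant. It is \'etale along $(V^P_{\sf reg}\times\{o\})/N$, which it maps isomorphically onto $S_P$. After passing to stable open neighborhoods, properties (b), (c) and (d) give
$$\CC_{S_P}(X)\;\simeq\;\bigl(\CC(V^P_{\sf reg})\otimes\CC_o(V_P/P)\bigr)^N .$$
The second factor is tame. This holds by induction if $V_P\neq0$, and the factor equals $\C$ if $V_P=0$.

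By (e), the homology of the first factor is finite dimensional and lies in a single weight. Consider the virtual character of $N$ on it. The value at $g\neq1$ is zero by the Lefschetz formula, since $g$ has finite order and no fixed points. The value at $1$ is zero as well, since $\C^*$ acts freely on $V^P_{\sf reg}$. Thus Lemma \ref{mixed}(iii) applies.
\sq

Theorem \ref{euler}(ii) follows from Propositions \ref{duality} and \ref{vertex}.
\medskip

\noindent{\bf Proof of Theorem \ref{coh}:}\quad
In case (i) we have $X=V^\G\times V_\G/\G$. By Proposition \ref{duality}, the homology of $\CC_o(V^\G)$ is one dimensional. So, by (d) and the same proposition, we may assume that $V^\G=0$. In case (ii), Lemma \ref{regrade} allows us to assume that the grading is admissible.

By Proposition \ref{vertex} and Corollary \ref{key}, both $H_{\sf ev}(\CC_o(X))$ and $H_{\sf odd}(\CC_o(X))$ are infinite dimensional. By duality, so are $\HP^{\sf ev}(A)$ and $\HP^{\sf odd}(A)$.

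It remains to see that each $\HP^j(A)$ is finite dimensional. Since $\CC_o(X)$ is tame, the weight spaces of $\HP^j(A)$ are finite dimensional and its weights are bounded above. They are bounded below by Proposition \ref{duality}. The theorem is proved.
\sq

\section{Complex reflection groups}

\noindent{\bf Proof of Proposition \ref{cup}:}\quad
Put $A=\C[\mathfrak h\oplus\mathfrak h^*]^W$ and $X=\Spec A$. The symplectic leaves of codimension two correspond to the $W$-orbits of reflection hyperplanes. Let $m_1,\dots,m_r$ be the orders of the pointwise stabilizers of representatives of these orbits. The transversal slice to the $i$-th leaf is the surface $xy=z^{m_i}$. Its first order deformations form the space $J_i=\C[z]/(z^{m_i-1})$, and $\sum_i\dim J_i=\bn(1)$.

The space of first order Poisson deformations of $X$ has dimension $\bn(1)$, by [GK]. Let $U\subset X$ be the union of the leaves of codimension at most two. By [Na, Proposition 1.11], restriction to the slices maps this space to $\bigoplus_iJ_i$ with kernel $H^2(U,\C)$. This kernel is zero, because $U$ is a finite quotient of the complement of a union of linear subspaces of codimension at least four. So the restriction map is bijective.

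A first order Poisson deformation $A_\varepsilon$ gives a cocycle as follows. Let $R$ be a free resolution, and lift $R_0\to A$ to a Poisson homomorphism $\varphi:R_0\to A_\varepsilon$. For $c\in R_1$ write $\varphi(\delta c)=\varepsilon\cdot v(c)$, and let $v$ vanish on $R_i$ for $i\neq1$. Then $v:R\to A$ is a derivation of the product and of the bracket, and $v\delta=0$. So $v$ is a $2$-cocycle. Its class in $\Ext^1_A(\LL_A,A)$ is the Kodaira--Spencer class of $A_\varepsilon$.

Let $\Spec B\subset X$ be an affine neighborhood of a point of the $i$-th leaf which is a hypersurface $g=0$ in a smooth variety. Let $J$ be the quotient of $B$ by the partial derivatives of $g$. Then $\Lambda^p\LL_B$ is a complex of projective modules in homological degrees $0,\dots,p$, with top term free of rank one. Hence
$$\Ext^q_B(\Lambda^p\LL_B,B)=0\quad\text{for } q>p,\qquad \bigoplus\nolimits_{p\ge1}\Ext^p_B(\Lambda^p\LL_B,B)\simeq \tau J[\tau],$$
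the latter as algebras, with $\tau$ in degree $p=1$.

Consider the spectral sequence of $\Hom_R(\Om^\bullet_R,B)$. In total degrees $2j-1$ and $2j$, all its terms with $p<j$ vanish. Extension of coefficients from $A$ to $B$, followed by the edge map, therefore gives linear maps
$$\sigma_j:\HP^{2j}(A)\longrightarrow J\cdot\tau^j,\qquad j\geq1,$$
compatible with cup products. The map $\sigma_1$ takes a deformation to its Kodaira--Spencer class.

Let $u$ be the deformation corresponding to $(1,\dots,1)\in\bigoplus_iJ_i$. Then $\sigma_1(u)$ is a unit multiple of $\tau$ near the chosen point of every leaf. If a deformation $v$ has nonzero component in $J_i$, it follows that $\sigma_j(u^{j-1}v)\ne0$ near the point of the $i$-th leaf. Thus $v\mapsto u^{j-1}v$ embeds a space of dimension $\bn(1)$ in $\HP^{2j}(A)$.
\sq

\section{Appendix A: Two examples}

\noindent{\bf The binary icosahedral group.}\quad
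Here $\dim V=2$. The invariants have generators of degrees $12$, $20$, $30$, and one relation of degree $60$. Let $J(t)$ be the Hilbert series of the Jacobi ring of this relation. Then
$$\Phi_A(t)=\frac{(1-t^{10})(1-t^{18})(1-t^{28})(1-t^{60})}{(1-t^{12})(1-t^{20})(1-t^{30})(1-t^{58})}=t^{-2}+\frac{(1-t^{-2})\,J(t)}{1-t^{58}}.$$
This is a rational function of degree $-4$, as Lemma \ref{series}(ii) requires. The second expression matches the direct computation for a hypersurface, cf.\ [EG2]. The term $t^{-2}$ comes from $\HP^0$, and the other term comes from one copy of the Jacobi ring in each degree $j\ge2$.
\medskip

\noindent{\bf The group $Q_8\times_{\Z/2}D_8$.}\quad
This subgroup of $Sp_4(\C)$ has order $32$, and $\C^4/\G$ has a symplectic resolution [BS]. The group has $17$ conjugacy classes, so (\ref{question}) and Fu's conjecture both predict $\dim\HP^\bullet=17$.

Besides $\pm1$, the group contains $10$ elements with eigenvalues $(1,1,-1,-1)$ and $20$ elements with eigenvalues $(i,i,-i,-i)$. Molien's formula gives
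$$H_A(t)=\frac{(1+t^2)^2\,(1-2t^2+4t^4-2t^6+t^8)}{(1-t^4)^4}=1+5t^4+4t^6+15t^8+\cdots.$$
There are no quadratic invariants. The zeros of the last factor of the numerator satisfy $t^2+t^{-2}=1\pm i$, and one finds $1/\rho>1.3$. By Theorem \ref{euler},
$$\dim\HP^\bullet(A)_{-w}>(1.3)^w\qquad\text{for infinitely many } w.$$

\section{Appendix B: Open questions}

\noindent{\bf Question 9.1.}\quad{\it Does Theorem \ref{coh} hold for every singular conical symplectic variety?}
\smallskip

By the argument of \S6, it would suffice to show that $\CC_S(X)$ is negligible for every symplectic leaf $S$ of positive dimension. We proved this using an equivariant \'etale product decomposition along $S$, which we have only for quotient singularities.
\medskip

\noindent{\bf Question 9.2.}\quad{\it Does Poisson homology grow exponentially for every conical symplectic variety that is not a complete intersection?}
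\smallskip

Theorem \ref{euler}(iii) gives no information when $A_\ell\ne0$. This includes the quotients $(\mathfrak h\oplus\mathfrak h^*)/W$.

\end{document}
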